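\documentclass[runningheads,a4paper]{llncs}
\usepackage{amssymb,amsmath}
\newtheorem{observation}{Observation}
\DeclareMathOperator{\lca}{lca}

\begin{document}
\mainmatter
\title{Tight Bounds on the Compatibility of\\Unrooted Trees and Multi-State Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Tight Bounds on the Compatibility of Trees and Characters}
\institute{}
\maketitle

\begin{abstract}
We determine how the complexity of unrooted tree compatibility depends on the number of trees. We show that the compatibility of $k$ unrooted phylogenetic trees over $n$ labels can be decided, and a supertree built, in time $2^{O(k\log k)}n^2$. We also show that no algorithm runs in time $2^{o(k\log k)}n^{O(1)}$ unless the Exponential Time Hypothesis fails. The best previous dependence on $k$ was $2^{O(k^2)}$, due to Baste, Paul, Sau and Scornavacca (2017). Our algorithm uses no tree decomposition. It relies on the fact that the number of rootings worth trying is bounded in terms of $k$ alone. The same bounds hold for the perfect phylogeny problem on binary characters with $k$ patterns of missing data. As a second result, we show that a minimally incompatible set of $r$-state characters over $n$ labels has at most $(r-1)(n-3)+1$ members, and that this is tight up to an absolute constant for $r\ge 8$ and $n\ge r+2$.

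\medskip\noindent\textbf{Keywords:} phylogenetics, tree compatibility, supertrees, perfect phylogeny, parameterized complexity
\end{abstract}

\section{Introduction}

The tree compatibility problem asks whether several phylogenetic trees on overlapping label sets can be merged into one tree that displays them all. It is the starting point of supertree construction \cite{SS}. Rooted trees can be tested in polynomial time \cite{Aho}, but for unrooted trees the problem is NP-complete, even when every tree is a quartet \cite{Steel}. Shutters, Vakati and Fern\'andez-Baca \cite{SVF} found the same divide in the size of obstructions. Call a set \emph{minimally incompatible} if it is incompatible and all of its proper subsets are compatible. Over $n$ labels, such a set of rooted triplets has at most $n-1$ members, while such a set of quartets can have about $n^2/4$.

We ask what the missing roots cost when the input consists of a few trees, each of which may be large.

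\begin{question}\label{q}
How slowly can $g$ grow if the compatibility of $k$ unrooted trees over $n$ labels is to be decided in time $g(k)\,n^{O(1)}$?
\end{question}

Trying every root for every tree takes time $n^{O(k)}$ \cite{Steel}. In 2006, Bryant and Lagergren \cite{BL} showed that a function $g$ exists. They proved that gluing $k$ compatible trees along their common leaves gives a graph of treewidth at most $k$, and then applied Courcelle's theorem. Vakati and Fern\'andez-Baca \cite{VF,FV} later characterized compatibility by the triangulations and the cuts of this graph. In 2017, Baste, Paul, Sau and Scornavacca \cite{BPSS} gave an explicit algorithm with $g(k)=2^{O(k^2)}$, which is to our knowledge the best published bound. In the other direction, hardness results for quartets cannot exclude $g(k)=2^{O(k)}$, because $k$ quartets can be rooted at internal vertices in only $2^k$ ways.

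Our main result answers Question~\ref{q}. For $k$ unrooted trees of arbitrary degrees over $n$ labels, both of the following hold.
\begin{enumerate}
\item Compatibility can be decided, and a supertree built, in time $2^{O(k\log k)}n^2$.
\item Compatibility cannot be decided in time $2^{o(k\log k)}n^{O(1)}$, unless the Exponential Time Hypothesis (ETH) fails.
\end{enumerate}
Thus, under ETH, the answer is $g(k)=2^{\Theta(k\log k)}$. The algorithms of \cite{BL,BPSS} are linear in the input size, while ours is quadratic in $n$.

The upper bound relies on a result about rootings. We run the algorithm of Aho et al.\ \cite{Aho} on the trees that already have roots. When it gets stuck, we show that for some $j\ge1$ it is enough to try $k^{O(j)}$ ways of rooting $j$ further trees, however large they are. The lower bound shows that the root of a single tree can store $\Omega(\log k)$ bits of a satisfying assignment.

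We then turn to the question from which \cite{SVF} started, the size of minimally incompatible sets of $r$-state characters. This size was long conjectured to be bounded in terms of $r$, and it is at most $3$ for $r\le3$ \cite{Buneman,LGS}. The construction of \cite{SVF} gives about $r^2/4$ characters over $r+2$ labels. In 2019, van Iersel, Jones and Kelk \cite{IJK} refuted the conjecture with $\Omega(n)$ eight-state characters over $n$ labels. We show that both examples have the largest possible order: for $r\ge8$ and $n\ge r+2$, the maximum size is $\Theta(rn)$.

\section{Preliminaries}

We write $[m]$ for $\{1,\dots,m\}$. A set $Y$ \emph{cuts} a set $Z$ if $Z$ has elements both inside and outside $Y$. The \emph{trace} of $Y$ on $Z$ is $Y\cap Z$.

\subsection{Phylogenetic Trees}

An \emph{unrooted tree} $T$ has a set $L(T)$ of labels as its leaves and has no vertex of degree two. Deleting an edge divides $L(T)$ into two \emph{sides}, which form a \emph{split}. The \emph{branches} at an internal vertex $u$ are the label sets of the components of $T-u$. Unrooted trees with fewer than three leaves impose no constraint, and we discard them.

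In a \emph{rooted tree}, every internal vertex has at least two children. A vertex counts as its own ancestor and descendant, and $\lca$ denotes the lowest common ancestor. The \emph{cluster} of a vertex is the set of labels descending from it. Any two clusters are nested or disjoint, and the clusters determine the tree. The clusters of the \emph{restriction} $T|Y$ are the nonempty traces on $Y$ of the clusters of $T$.

Let $S$ be a rooted tree with $L(S)\supseteq L(T)$. If $T$ is rooted, $S$ \emph{displays} $T$ when every cluster of $T$ is the trace on $L(T)$ of a cluster of $S$. If $T$ is unrooted, $S$ \emph{displays} $T$ when one side of every split of $T$ is such a trace. The second notion does not depend on the root of $S$, and both agree with the usual definitions \cite{SS}.

For an internal vertex $u$ of an unrooted tree $T$, let $T^u$ be $T$ rooted at $u$. A tree that displays $T^u$ also displays $T$.

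\subsection{Profiles}

A \emph{profile} $P$ is a list of trees $T_i$, each rooted or unrooted. We write $L$ for the union of their label sets. A \emph{supertree} of $P$ is a rooted tree on $L$ that displays every $T_i$, and $P$ is \emph{compatible} if it has one. Refining a supertree gives a supertree. If the root of a supertree has exactly two children, with clusters $Y$ and $L\setminus Y$, we call $Y$ a \emph{top set} of that supertree and of $P$.

The \emph{pieces} of a rooted tree with at least two leaves are the clusters of the children of its root. Any other tree, and in particular an unrooted tree, has its whole label set as its only piece. The \emph{blocks} of $P$ are the connected components of the hypergraph on $L$ whose edges are the pieces of all the trees. So $Y$ is a union of blocks exactly when it cuts no piece. In that case, $P|Y$ consists of the unrooted trees with labels in $Y$ and the nonempty restrictions of the rooted trees.

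The next two lemmas are routine, and we prove them in the appendix. The first is the recursive step of \cite{Aho}.

\begin{lemma}\label{lem:aho}
Let $\emptyset\ne Y\subsetneq L$ be a union of blocks. Then $P$ is compatible if and only if $P|Y$ and $P|(L\setminus Y)$ are both compatible. In that case $Y$ is a top set of $P$.
\end{lemma}

\begin{lemma}\label{lem:top}
Let $S$ be a supertree of $P$ with top set $Y$. Then $Y$ cuts no piece of a rooted tree of $P$. If $Y$ cuts $L(T)$ for an unrooted tree $T$ of $P$, then $T$ has an internal vertex $u$ none of whose branches is cut by $Y$, and $S$ displays $T^u$ for every such $u$.
\end{lemma}

Let $J$ be a set of indices of unrooted trees. A \emph{rooting} $u$ of $J$ chooses an internal vertex $u_i$ of $T_i$ for each $i\in J$, and $P^u$ is the profile in which these trees are rooted accordingly. The rooting is \emph{feasible} if $P^u$ is compatible. For $J\neq\emptyset$, it \emph{fits} a set $Y$ if $Y$ cuts $L(T_i)$ for every $i\in J$ but cuts no piece of $P^u$.

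\begin{lemma}\label{lem:fit}
A rooting that fits $Y$ is feasible if and only if $Y$ is a top set of $P$.
\end{lemma}
\begin{proof}
If $P^u$ is compatible, then $Y$ is a top set of $P^u$ by Lemma~\ref{lem:aho}, and hence of $P$. Conversely, by Lemma~\ref{lem:top}, a supertree of $P$ with top set $Y$ is a supertree of $P^u$. \qed
\end{proof}

\subsection{Multi-State Characters}

An \emph{$r$-state character} is a partition of $L$ into at most $r$ sets, called \emph{states}. An unrooted tree on $L$ \emph{displays} it if the subtrees spanned by distinct states are vertex disjoint. A set of characters is \emph{compatible} if one tree displays them all.

\section{Compatibility of Trees: Upper Bound}

Fix $k\ge2$. Until Theorem~\ref{thm:upper}, $P$ is a profile with at most $k$ trees, $n\ge2$ labels, and a single block. Our aim is a short list of rootings that contains a feasible one whenever $P$ is compatible. We first show that some feasible rooting separates two known labels. We then confine each of its roots to a path, and finally choose the positions along these paths.

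Fix a set $W\subseteq L$ that contains two arbitrary labels and, for each rooted tree with at least two leaves, two labels from different pieces of that tree. We can take $|W|\le 2k+2\le3k$.

\begin{lemma}\label{lem:sep}
If $P$ is compatible, then there are $a,b\in W$, a nonempty set $J$, and a feasible rooting $u$ of $J$ such that both of the following hold.
\begin{enumerate}
\item The labels $a$ and $b$ lie in distinct blocks $K_a$ and $K_b$ of $P^u$.
\item Both $K_a$ and $K_b$ meet $L(T_i)$ for every $i\in J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a binary supertree and move its root onto an edge from $\lca(W)$ to a child of $\lca(W)$, suppressing the old root. All splits survive, and so does every cluster that does not contain $W$. If $T$ is a rooted tree of $P$, each cluster of $T$ other than $L(T)$ misses a label of $W\cap L(T)$, so it is the trace of a surviving cluster. We therefore obtain a supertree with a top set $Y$ that cuts $W$. Choose $a\in W\cap Y$ and $b\in W\setminus Y$.

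By Lemma~\ref{lem:top}, the unrooted trees cut by $Y$ have a feasible rooting after which $Y$ is a union of blocks. Restrict this rooting to a minimal set $J$ of trees for which $a$ and $b$ still lie in distinct blocks. The restricted rooting $u$ is feasible, and $J\ne\emptyset$ because $P$ has a single block. If $K_a$ missed $L(T_i)$ for some $i\in J$, then $K_a$ would remain a block when $T_i$ is left unrooted, contrary to minimality. The same applies to $K_b$. \qed
\end{proof}

A \emph{frame} for $J$ consists of a subset $F\subseteq J$, a rooting of $F$, and two distinct labels $s_i,t_i\in L(T_i)$ for each $i\in J\setminus F$. Given $a,b,J,u$ as in Lemma~\ref{lem:sep}, a frame is \emph{correct} if it agrees with $u$ on $F$, and $s_i\in K_a$ and $t_i\in K_b$ for all $i\in J\setminus F$.

\begin{lemma}\label{lem:frame}
Let $j=|J|$. From $P$, $a$, $b$ and $J$ alone, we can list at most $(3j)^{4j}$ frames, one of which is correct.
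\end{lemma}
\begin{proof}
We describe a branching procedure and follow a branch on which all choices are correct. It maintains a set $F\subseteq J$ on which $u$ is known, and a set $E\subseteq J\setminus F$ with a known label $s_i\in L(T_i)\cap K_a$ for each $i\in E$. Initially both sets are empty. We perform rounds until $E\cup F=J$.

Call \emph{atoms} the components of the hypergraph on $L$ whose edges are the pieces of the trees outside $J$ and the branches at $u_i$ for $i\in F$. We can compute the atoms, and each lies in a block of $P^u$. An atom is \emph{new} if it meets $L(T_l)$ for some $l\in J\setminus(E\cup F)$. If we know a label of $K_a$ whose atom is new, we can take $s_l$ from that atom and add $l$ to $E$. When $a$ or some $s_i$ is such a label, this completes the round.

Suppose that none of them is. For $i\in E$, let $Z_i$ be the set of labels of $T_i$ that lie in new atoms. The block $K_a$ contains a new atom by Lemma~\ref{lem:sep}, and its atoms are connected to one another by branches at the vertices $u_i$ with $i\in J\setminus F$. So some such branch meets both a new atom of $K_a$ and an atom that is not new. The latter atom forces $i\in E$. Hence $Z_i\cap K_a\neq\emptyset$ for some $i\in E$, and we branch on the choice of $i$.

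View $T_i$ as hanging from the leaf $s_i$, which is not in $Z_i$. Let $v=\lca(Z_i)$, and choose $z,z'\in Z_i$, possibly equal, with $\lca(z,z')=v$. There are three cases.
\begin{itemize}
\item[] \emph{Case 1:} $u_i=v$. We move $i$ from $E$ to $F$.
\item[] \emph{Case 2:} $u_i$ is a proper ancestor of $v$. Then $Z_i$ lies in one branch at $u_i$. This branch meets $K_a$, so $z\in K_a$.
\item[] \emph{Case 3:} $u_i$ is not an ancestor of $v$. Then one of $z,z'$ does not descend from $u_i$. It lies in the same branch at $u_i$ as $s_i$, and hence in $K_a$.
\end{itemize}
We branch on the three outcomes $u_i=v$, $z\in K_a$ and $z'\in K_a$. Each of the last two adds an index to $E$, because the atoms of $z$ and $z'$ are new.

An index enters $E$ at most once and $F$ at most once, so there are at most $2j$ rounds, each with at most $3j$ alternatives. We then repeat the procedure with $b$ in place of $a$ to find the labels $t_i$, keeping $F$ and emptying $E$. A branch is abandoned if one of its steps cannot be carried out or if it does not produce a frame. \qed
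\end{proof}

Now fix a frame. Let $Q$ be $P$ with the trees of $F$ rooted as the frame prescribes, and suppose that $I=J\setminus F$ is nonempty. For $i\in I$, number the vertices on the path from $s_i$ to $t_i$ in $T_i$ by $0,1,\dots,m_i$. The \emph{position} $p_i(x)$ of $x\in L(T_i)$ is the number of the path vertex closest to $x$. A \emph{cell} is one of the following.
\begin{enumerate}
\item A piece of a tree of $Q$ whose index is not in $I$.
\item For $i\in I$, a branch at an internal vertex of the path that contains neither $s_i$ nor $t_i$.
\end{enumerate}

Define a digraph $G$ on $L$. Two labels in a common cell are joined by \emph{cell arcs} in both directions. For $i\in I$, there is an \emph{$i$-arc} $x\to y$ whenever $x,y\in L(T_i)$ and $p_i(x)>p_i(y)$. A set $Y$ is \emph{admissible} if it contains every $s_i$, contains no $t_i$, and no arc leaves it. Representing cuts by the closed sets of a digraph is an idea familiar from minimum cuts \cite{PQ}.

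For an admissible set $Y$, let $q_i(Y)$ be the largest position of a label of $Y\cap L(T_i)$, or $1$ if that position is $0$. Then $0<q_i(Y)<m_i$. The \emph{canonical rooting} of $Y$ roots each $T_i$, $i\in I$, at path vertex $q_i(Y)$.

\begin{observation}\label{obs}
Let $Y$ contain every $s_i$ and no $t_i$. If some rooting of $I$ in $Q$ fits $Y$, then $Y$ is admissible. Conversely, let $Y$ be admissible, and for each $i\in I$ let $0<q_i<m_i$ be such that the labels of $T_i$ with position below $q_i$ are in $Y$ and those with position above $q_i$ are not. Then rooting at the path vertices $q_i$ fits $Y$. In particular, the canonical rooting of $Y$ fits $Y$.
\end{observation}

Indeed, a vertex that has $s_i$ and $t_i$ in different branches is an internal vertex $q$ of the path. Its branches are the labels of position below $q$, the labels of position above $q$, and the cells at $q$.

A strong component of $G$ is \emph{long} if it contains both ends of an $i$-arc for some $i$. The next two lemmas show that there are few long components, and that they are the only ones about which we must make a choice.

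\begin{lemma}\label{lem:long}
If some admissible set is a top set of $Q$, then $G$ has at most $4k^2$ long components.
\end{lemma}
\begin{proof}
Let $S$ be a binary supertree of $Q$ whose top set $Y$ is admissible. By Lemma~\ref{lem:top}, $S$ displays each $T_i$, $i\in I$, rooted at $q_i(Y)$. Every strong component lies inside or outside $Y$. Exchanging $s_i$ with $t_i$ for all $i$ reverses $G$ and makes $L\setminus Y$ admissible. So it suffices to show that $Y$ contains at most $2k^2$ long components.

All ancestors below are taken in $S$. Call a vertex \emph{marked} if its cluster contains some $s_i$, $i\in I$. For $x\in Y$, let $\pi(x)$ be the lowest marked ancestor of $x$.

Call a cell $C\subseteq Y$ \emph{uneven} if $\pi$ is not constant on $C$. Then $\lca(C)$ is marked. If a tree has several cells, they are disjoint clusters of a rooted tree that $S$ displays, so their lowest common ancestors have disjoint clusters. Hence each tree has at most $|I|\le k$ uneven cells. A cell lies in one strong component, so at most $k^2$ components in $Y$ contain an uneven cell.

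For $x\in Y\cap L(T_i)$, put $\lambda_i(x)=\lca(x,s_i)$, which is an ancestor of $\pi(x)$. Let $x\to y$ be an $i$-arc with $x\in Y$. Since $p_i(y)<p_i(x)\le q_i(Y)$, the labels of position at most $p_i(y)$ form a cluster of the rooted tree $T_i$. This cluster contains $s_i$ and $y$ but not $x$. Therefore
\begin{equation}\label{eq:desc}
\lambda_i(y)\text{ is a proper descendant of }\lambda_i(x).
\end{equation}
If $\pi(x)=\lambda_i(x)$, it follows that $\pi(y)$ is a proper descendant of $\pi(x)$. Otherwise we call the arc \emph{exceptional}. In that case both children of $\lambda_i(x)$ are marked, one by $s_i$ and the other because it is an ancestor of $\pi(x)$. Fewer than $|I|$ vertices have two marked children.

Consider a long component in $Y$ with no uneven cell. It contains a directed cycle through an $i$-arc, for some $i$. Along this cycle, $\pi$ is unchanged on cell arcs and strictly descends on all other arcs that are not exceptional. So the component contains an exceptional arc, say the $i$-arc $x\to y$. Assign it the pair $(i,\lambda_i(x))$. There are at most $k^2$ such pairs.

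Suppose that two components receive the same pair, through $i$-arcs $x\to y$ and $x'\to y'$. By \eqref{eq:desc}, $p_i(x)=p_i(x')$. Then $x\to y'$ and $x'\to y$ are also $i$-arcs, so the components coincide. This gives the bound of $2k^2$. \qed
\end{proof}

\begin{lemma}\label{lem:shrink}
If some admissible set is a top set of $Q$, then there is one that consists of the labels reachable in $G$ from the $s_i$ and from at most $|I|$ long components.
\end{lemma}
\begin{proof}
Let $Y$ be an admissible top set that is minimal under inclusion. Let $Y^*\subseteq Y$ consist of the labels reachable from the $s_i$ and from the long components in $Y$.

Suppose that $Y^*\ne Y$. No arc leaves $Y^*$, so there is a strong component $\Gamma\subseteq Y\setminus Y^*$ that receives no arc from $Y\setminus\Gamma$. Then $Y'=Y\setminus\Gamma$ is admissible. We claim that the canonical rooting of $Y$ also fits $Y'$. If $\Gamma$ meets $L(T_i)$, then all labels of $\Gamma\cap L(T_i)$ have the same position $q$, because $\Gamma$ is not long. We have $q>0$ because $s_i\notin\Gamma$. No label of $Y'$ has a larger position, since it would send an $i$-arc into $\Gamma$. Hence $q=q_i(Y)$. So $Y$ and $Y'$ differ on $L(T_i)$ only at position $q_i(Y)$, and the claim follows from Observation~\ref{obs}.

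By Lemma~\ref{lem:fit}, this rooting is feasible. By the same lemma, $Y'$ is then a top set, which contradicts minimality. Thus $Y=Y^*$.

Finally, fix $i\in I$. Among the $i$-arcs that lie within strong components in $Y$, if there are any, choose $x\to y$ with $p_i(x)$ largest. For any other such arc $x'\to y'$, there is an $i$-arc $x\to y'$. So one component for each $i$ suffices to reach all long components in $Y$. \qed
\end{proof}

\begin{lemma}\label{lem:list}
For each $j\in[k]$, we can list at most $(3k)^{9j}$ rootings of $j$ trees, in time $O((3k)^{9j}k^2n^2)$, so that if $P$ is compatible then some listed rooting is feasible.
\end{lemma}
\begin{proof}
Try every pair $a,b\in W$, every set $J$ of $j$ unrooted trees, and every frame given by Lemma~\ref{lem:frame}. If $F=J$, list the rooting of $F$. Otherwise build $G$, and abandon the frame if $G$ has more than $4k^2$ long components. For each choice of at most $j$ long components, compute the set reachable from them and from the $s_i$. If it is admissible, list its canonical rooting together with the rooting of $F$. The number of choices is at most
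\[
9k^2\cdot k^j\cdot(3k)^{4j}\cdot(4k^2+1)^j\le(3k)^{9j},
\]
and each is processed in time $O(k^2n^2)$.

If $P$ is compatible, consider $a,b,J,u$ from Lemma~\ref{lem:sep} and a correct frame. If $F=J$, we list $u$. Otherwise the restriction of $u$ to $I$ is feasible for $Q$ and fits $K_a$. By Lemma~\ref{lem:fit} and Observation~\ref{obs}, $K_a$ is an admissible top set of $Q$. By Lemma~\ref{lem:long} the frame is not abandoned, and by Lemma~\ref{lem:shrink} one of the computed sets is an admissible top set. Its canonical rooting is feasible by Lemma~\ref{lem:fit}. \qed
\end{proof}

\begin{theorem}\label{thm:upper}
Given $k$ rooted or unrooted trees over $n$ labels, we can find a supertree, or decide that none exists, in time $O((3k)^{10k}k^2n^2)$.
\end{theorem}
\begin{proof}
We proceed recursively. A profile with one label is compatible. If $P$ has several blocks, we take one block $Y$, solve $P|Y$ and $P|(L\setminus Y)$, and apply Lemma~\ref{lem:aho}. If $P$ has a single block, we solve $P^u$ for every rooting $u$ listed by Lemma~\ref{lem:list}. A supertree of any $P^u$ is a supertree of $P$. If there is none, and in particular if the lists are empty, then $P$ is incompatible.

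Let $B=(3k)^{10}$ and let $c$ be a large constant. We show that a profile with $m$ unrooted trees takes time at most $ck^2B^mn^2$, by induction on $m$ and then on $n$. Blocks and restrictions are computed in time $O(kn)$. If there are several blocks, the two subproblems have sizes with $n_1^2+n_2^2\le n^2-n$, which pays for this work. If there is one block, the lists and the recursive calls take time at most
\[
\sum_{j=1}^{m}(3k)^{9j}\cdot 2ck^2B^{m-j}n^2\le\frac{2}{3k-1}\,ck^2B^mn^2\le\frac25\,ck^2B^mn^2,
\]
which again leaves room for it. \qed
\end{proof}

\section{Compatibility of Trees: Lower Bound}

ETH states that 3-SAT with $N$ variables cannot be solved in time $2^{o(N)}$. By the sparsification lemma \cite{IPZ} and the linear-size transformation of \cite{Tovey}, it implies the same for formulas in which every clause has at most three literals and every variable occurs at most three times. As in \cite{LMS}, we pack logarithmically many bits into one choice. The difficulty is that many constraints must then be checked by the same tree. We arrange this through an intermediate problem.

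A \emph{threshold system} has variables $z_1,\dots,z_m$ with values in $\{0,\dots,D\}$. Each variable belongs to one \emph{row} and one \emph{column}, and rows and columns are both called \emph{lines}. A \emph{constraint} on a row is a nonempty list of literals $z_i\ge a$, with $a\in[D]$ and all variables in that row. A constraint on a column is a nonempty list of literals $z_i<a$, with $a\in[D]$ and all variables in that column. An assignment \emph{satisfies} the system if every constraint has a \emph{false} literal. The \emph{load} of a line is the total number of literals in its constraints.

Given a system with all loads at most $\Lambda$, we construct a profile. Every line $\ell$ has labels $\alpha_\ell$ and $\beta_\ell$. Every variable $z_i$ has labels $x_{i,a}$ and $y_{i,a}$ for $a\in[D]$, a label $s_i$ that belongs to its row, and a label $t_i$ that belongs to its column. Let $N_\ell$ consist of $\alpha_\ell$ and the labels $s_i$ or $t_i$ that belong to $\ell$.

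For a constraint on $\ell$ with $w$ literals, put $h_0=\alpha_\ell$ and $h_w=\beta_\ell$, and create new labels $h_1,\dots,h_{w-1}$. If its $q$-th literal is $z_i\ge a$ or $z_i<a$, that literal has the \emph{link} $\{h_{q-1},h_q\}$ and the \emph{guard} $x_{i,a}$. Number the literals of each line, across all of its constraints, by distinct elements of $[\Lambda]$.

The profile has the following trees. For rooted trees we list all clusters other than the singletons and the whole label set.
\begin{enumerate}
\item A rooted tree $R$ on the union of the sets $N_\ell\cup\{\beta_\ell\}$, with clusters $N_\ell$ and $N_\ell\cup\{\beta_\ell\}$ for every line $\ell$.
\item For $i\in[m]$, the unrooted caterpillar $T_i$ whose splits, apart from those of single leaves, are the divisions into a prefix and a suffix of the sequence
\[
s_i,\ x_{i,1},\ y_{i,1},\ \dots,\ x_{i,D},\ y_{i,D},\ t_i.
\]
\item For $a\in[D]$, a rooted tree $B_a$ on all labels $x_{i,a}$, $y_{i,a}$ and $\beta_\ell$, whose clusters are the pairs $\{x_{i,a},y_{i,a}\}$.
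\item For $e\in[\Lambda]$, a rooted tree on the links and guards of the literals numbered $e$ in all rows, whose clusters are the links. There is a second such tree for the columns. We call these \emph{link trees}, and omit those that are empty.
\end{enumerate}
There are at most $m+D+2\Lambda+1$ trees.

\begin{lemma}\label{lem:sound}
If the profile is compatible, then the system is satisfiable.
\end{lemma}
\begin{proof}
Let $S$ be a supertree, and let $A_\ell$ be the cluster of $\lca(\alpha_\ell,\beta_\ell)$. Since $S$ displays $R$, the trace of $A_\ell$ on $L(R)$ is $N_\ell\cup\{\beta_\ell\}$. In particular, the clusters $A_\ell$ are pairwise disjoint.

Let $z_i$ have row $\rho$ and column $\kappa$, and write $x=x_{i,a}$ and $y=y_{i,a}$. A split of $T_i$ separates $s_i,x$ from $y,t_i$. So some cluster $C$ of $S$ contains one of these pairs and avoids the other. Suppose that it contains $s_i$ and $x$. The cluster $C'$ of $\lca(x,y)$ meets $C$ and is not contained in it, so $s_i\in C'$. By $B_a$, $\beta_\rho\notin C'$. Thus $C'$ meets $A_\rho$ without containing it, and so $x\in C'\subseteq A_\rho$. In the other case, the same argument gives $x\in A_\kappa$.

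Suppose that $a<a'$, $x_{i,a}\in A_\kappa$ and $x_{i,a'}\in A_\rho$. Some cluster of $S$ contains one of the pairs $\{s_i,x_{i,a}\}$ and $\{x_{i,a'},t_i\}$ and avoids the other. It meets both $A_\rho$ and $A_\kappa$ and contains neither, which is impossible.

Hence we can give $z_i$ a value such that $x_{i,a}\in A_\rho$ for $a\le z_i$ and $x_{i,a}\in A_\kappa$ for $a>z_i$. A literal on a line $\ell$ is now true exactly when its guard lies in $A_\ell$.

Consider a constraint on $\ell$, and let $v=\lca(h_0,\dots,h_w)$. The cluster of $v$ contains $A_\ell$. Some link $\{h_{q-1},h_q\}$ has its two labels below different children of $v$. By its link tree, the guard of this link does not descend from $v$. So the guard is not in $A_\ell$, and the literal is false. \qed
\end{proof}

\begin{lemma}\label{lem:complete}
If the system is satisfiable, then the profile is compatible.
\end{lemma}
\begin{proof}
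Fix a satisfying assignment. For each line $\ell$, start with $U_\ell=\{\alpha_\ell\}$ and $V_\ell=\{\beta_\ell\}$. For each constraint on $\ell$, choose a false literal, say the $q$-th, and put $h_0,\dots,h_{q-1}$ in $U_\ell$ and $h_q,\dots,h_w$ in $V_\ell$. Divide the sequence of $T_i$ into two \emph{chains}
\[
s_i,\,x_{i,1},\,y_{i,1},\dots,x_{i,z_i},\,y_{i,z_i}
\qquad\text{and}\qquad
t_i,\,y_{i,D},\,x_{i,D},\dots,y_{i,z_i+1},\,x_{i,z_i+1},
\]
which belong to the row and to the column of $z_i$, respectively. Let $M_\ell$ be the union of $U_\ell$ and the chains that belong to $\ell$, and let $A_\ell=M_\ell\cup V_\ell$. The prefixes of the chains and the sets $U_\ell,V_\ell,M_\ell,A_\ell$ are pairwise nested or disjoint. Together with $L$ and the singletons, they are the clusters of a rooted tree $S$.

The clusters $M_\ell$ and $A_\ell$ show that $S$ displays $R$. Every split of $T_i$ has a side that is a singleton or a prefix of a chain, so $S$ displays $T_i$. The chain that contains $\{x_{i,a},y_{i,a}\}$ has exactly this trace on $L(B_a)$, so $S$ displays $B_a$.

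Finally, consider a link of $\ell$ in a link tree $H$. If the link lies in $U_\ell$ or in $V_\ell$, then it is the trace of that set on $L(H)$. Otherwise its literal is false, so its guard is outside $A_\ell$. The remaining labels of $H$ come from other lines of the same kind as $\ell$, and none of them is in $A_\ell$. So the link is the trace of $A_\ell$. \qed
\end{proof}

\begin{lemma}\label{lem:sat}
Let $\varphi$ be a formula with $N\ge2$ variables, at most three literals in each clause, and at most three occurrences of each variable. In polynomial time we can construct a threshold system that is satisfiable if and only if $\varphi$ is, with $m=O(N/\log N)$, $D=O(N^{1/12})$ and all loads $O(N^{11/12})$.
\end{lemma}
\begin{proof}
Let $g=\lceil N^{1/3}\rceil$, $b=\lceil(\log_2N)/12\rceil$ and $D=2^b-1$. Distribute the variables of $\varphi$ evenly over $g$ rows and its clauses evenly over $g$ columns. Each occurrence of a variable in a clause then has a row and a column, and each line has $O(N^{2/3})$ occurrences. For every row and column, divide their common occurrences into as few \emph{groups} of size at most $b$ as possible. There are at most $g^2+3N/b=O(N/\log N)$ groups.

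Give each group two variables $z$ and $\bar z$ in its row and column. For each $a\in[D]$, add the row constraint $(z\ge a,\ \bar z\ge D+1-a)$ and the column constraint $(z<a,\ \bar z<D+1-a)$. These constraints hold exactly when $z+\bar z=D$. Given this equation,
\[
z=v\iff(z\ge v\text{ and }\bar z\ge D-v)\iff(z<v+1\text{ and }\bar z<D-v+1).
\]
In each of the two conjunctions, a literal with threshold outside $[D]$ is always true and can be omitted, and at least one literal remains. So one constraint with at most six literals can forbid any given combination of values for up to three groups in a common line.

Let the bits of $z$ specify which occurrences in its group are \emph{selected}. The formula is satisfiable if and only if there is a selection in which every clause has a selected occurrence, and no variable has both a positive and a negative occurrence selected. The condition for a clause involves at most three groups in one column. The condition for a variable involves at most three groups in one row. We forbid every combination of values that violates one of these conditions. Each load is $O(N^{2/3}2^{3b})=O(N^{11/12})$. \qed
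\end{proof}

\begin{theorem}\label{thm:lower}
Unless ETH fails, the compatibility of $k$ unrooted trees over $n$ labels cannot be decided in time $2^{o(k\log k)}n^{O(1)}$.
\end{theorem}
\begin{proof}
Lemmas \ref{lem:sound}--\ref{lem:sat} turn $\varphi$ into a profile with $k=O(N/\log N)$ trees and $N^{O(1)}$ labels that is compatible exactly when $\varphi$ is satisfiable. Attach one common new label to the root of every rooted tree, and then forget the roots. This preserves compatibility in both directions: we can attach the new label to the root of a supertree, and conversely root a supertree at the new label and delete that label. Since $k\log k=O(N)$, an algorithm with the stated running time would decide $\varphi$ in time $2^{o(N)}$. \qed
\end{proof}

\section{Compatibility of Characters}

A binary character with missing data is given by two disjoint sets of labels, whose union is its \emph{support}. It can be regarded as a multi-state character in which every other label is a state by itself, as in the encoding of quartets in \cite{SVF}.

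\begin{corollary}
The compatibility of $m$ binary characters over $n$ labels with $k$ distinct supports can be decided in time $O(mn)+2^{O(k\log k)}n^2$. Unless ETH fails, it cannot be decided in time $2^{o(k\log k)}(m+n)^{O(1)}$.
\end{corollary}
\begin{proof}
Characters with a common support are either incompatible or equivalent to one tree on that support \cite{Buneman}, and the tree can be found in linear time \cite{Gusfield}. Conversely, a tree is equivalent to the set of its splits. Apply Theorems~\ref{thm:upper} and~\ref{thm:lower}. \qed
\end{proof}

We now consider obstructions. Let $f(r,n)$ be the largest size of a minimally incompatible set of $r$-state characters over $n$ labels, where $r\ge2$ and $n\ge4$. Take a real variable $y_x$ for each label $x$. For a family $C$ of characters, let $V(C)$ be the linear span of the quadratic forms
\[
(y_a-y_b)(y_c-y_d),
\]
where $a,b$ lie in one state of a character of $C$ and $c,d$ lie in another state of the same character.

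\begin{lemma}\label{lem:span}
A compatible family $C$ of $r$-state characters over $n\ge3$ labels has a subfamily $K$ with $|K|\le(r-1)(n-3)$ and $V(K)=V(C)$.
\end{lemma}
\begin{proof}
We use induction on $n$. Let $T$ be a tree with the fewest edges that displays $C$. If $T$ is a star, as it is when $n=3$, then $V(C)=0$. Otherwise choose adjacent internal vertices $v,v'$ such that the other neighbors of $v$ form a set $A$ of leaves, and let $B=L\setminus A$. Contracting $vv'$ gives a tree that fails to display some $\chi_0\in C$. So $v$ and $v'$ lie in the subtrees of different states of $\chi_0$. The first of these states is contained in $A$ and has two distinct labels $a,b$.

Let $\sigma$ be the substitution $y_b\mapsto y_a$. In each $\chi\in C$, either $a$ and $b$ share a state or one of them is a singleton state, since only one subtree can contain $v$. Obtain $\chi'$ by deleting $b$, after first exchanging $a$ and $b$ if $\{a\}$ is a state. Then $\sigma V(\{\chi\})=V(\{\chi'\})$. As $a$ and $b$ are siblings, the restriction of $T$ to $L\setminus\{b\}$ displays every $\chi'$. By induction there is $K_1\subseteq C$ with $|K_1|\le(r-1)(n-4)$ and $\sigma V(K_1)=\sigma V(C)$.

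The kernel of $\sigma$ consists of the forms $(y_a-y_b)\ell$ with $\ell$ linear. Every generator of $V(C)$ vanishes on the vectors that are constant on $B$, because one of its two pairs is joined by a path that avoids $v$. So if $(y_a-y_b)\ell\in V(C)$, then $\ell$ vanishes on those vectors. Hence $V(C)\cap\ker\sigma$ has dimension at most $|B|-1$. On the other hand, $\chi_0$ divides $B$ into at most $r-1$ classes, so $V(\{\chi_0\})\cap\ker\sigma$ has dimension at least $|B|-(r-1)$. Thus $V(K_1\cup\{\chi_0\})$ has codimension at most $r-2$ in $V(C)$, and adding at most $r-2$ more characters gives $K$. \qed
\end{proof}

\begin{theorem}\label{thm:chars}
We have $f(r,n)\le(r-1)(n-3)+1$. For $r\ge8$ and $n\ge r+2$, we have $f(r,n)=\Theta(rn)$, with absolute implied constants.
\end{theorem}
\begin{proof}
In a binary tree, the subtrees of two states share a vertex only if they share an edge. So a binary tree displays a family $C$ exactly when $V(C)$ vanishes at the indicator vector of every side of every split. Let $C$ be minimally incompatible and let $\chi\in C$. Apply Lemma~\ref{lem:span} to $C\setminus\{\chi\}$. Then $V(K\cup\{\chi\})=V(C)$, so $K\cup\{\chi\}$ is incompatible and must equal $C$. This proves the upper bound.

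For the lower bound we may use fewer than $n$ labels, since duplicating a label does not change which subsets are compatible. For every even $h\ge4$, there is a minimally incompatible set of $2h-4$ eight-state characters over $2h$ labels \cite{IJK}. This settles $8\le r<18$. For $r\ge18$, we place copies of the quartet grid of \cite{SVF} along a chain in the manner of \cite{IJK}.

Let $d=\lfloor r/18\rfloor$ and $m=\lfloor(n-4)/(2d)\rfloor$. The labels are $\alpha$, $\omega$, and $a_p,b_p$ for $0\le p\le md$. For $0\le i<m$, put
\[
E_i=\{\alpha\}\cup\{a_p,b_p:p\le(i-4)d\},\qquad
F_i=\{\omega\}\cup\{a_p,b_p:p\ge(i+5)d\}.
\]
We use the following characters, in which every unlisted label is a singleton state. At most $18d-2$ labels lie outside $E_i\cup F_i$, so each has at most $r$ states.
\begin{enumerate}
\item For $id<p,q\le(i+1)d$, the character $\chi_{i,p,q}$ with states $E_i$, $F_i$, $\{a_{p-1},a_p\}$ and $\{b_{q-1},b_q\}$.
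\item \emph{Order characters} with states $E_i\cup\{x\}$ and $F_i\cup\{y\}$. Here $(x,y)$ is $(a_{id},a_{(i+1)d})$ or $(b_{id},b_{(i+1)d})$ for each $i$, and also $(a_0,b_0)$ for $i=0$ and $(b_{md},a_{md})$ for $i=m-1$.
\end{enumerate}

Suppose that one tree displays them all. Project each label onto the path from $\alpha$ to $\omega$, and let $A_i$ and $B_i$ be the projections of $a_{id}$ and $b_{id}$. The order characters give $A_i<A_{i+1}$, $B_i<B_{i+1}$, $A_0<B_0$ and $B_m<A_m$. The characters $\chi_{i,p,q}$ make the path from $a_{id}$ to $a_{(i+1)d}$ disjoint from the path from $b_{id}$ to $b_{(i+1)d}$. So the intervals $[A_i,A_{i+1}]$ and $[B_i,B_{i+1}]$ are disjoint, and $A_i<B_i$ implies $A_{i+1}<B_{i+1}$. This contradicts $B_m<A_m$.

Now delete one character $\chi_{i,p,q}$. Take a path with vertices $-1,\dots,2m+7$ whose ends are $\alpha$ and $\omega$. For $0\le h\le m$, join a new vertex $\hat a_h$ to path vertex $2h$ if $h\le i$, and to $2h+6$ otherwise. Join a new vertex $\hat b_h$ to $2h+3$. Attach each leaf $a_x$ to $\hat a_{\lfloor x/d\rfloor}$, except that those with $p\le x<(i+1)d$ are attached to $\hat a_{i+1}$. Attach the leaves $b_x$ likewise, using $q$, and suppress vertices of degree two.

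For each $h<m$, the labels with indices from $hd$ to $(h+1)d$ project into $[2h,2h+8]$, while $E_h$ projects to the left of this interval and $F_h$ to the right. In each order character, $x$ projects before $y$, so these characters are displayed. For $h\ne i$, the intervals $[A_h,A_{h+1}]$ and $[B_h,B_{h+1}]$ are disjoint, so every $\chi_{h,p',q'}$ is displayed. In every remaining $\chi_{i,p',q'}$, one of the two pairs consists of siblings off the path, so it too is displayed.

Hence every minimally incompatible subset contains all $md^2=\Omega(rn)$ characters $\chi_{i,p,q}$. \qed
\end{proof}

\section{Conclusion}

We have shown that the compatibility of $k$ unrooted trees can be decided in time $2^{O(k\log k)}n^2$, and that under ETH the dependence on $k$ is optimal up to the constant in the exponent. We have also determined the order of the largest minimally incompatible set of $r$-state characters for $r\ge8$.

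The trees $B_a$ and the link trees in our lower bound have vertices of large degree, which allow one tree to serve many lines at once. We do not know how to do without such vertices, and we propose the following.

\begin{conjecture}
The compatibility of $k$ binary unrooted trees over $n$ labels can be decided in time $2^{O(k)}n^{O(1)}$.
\end{conjecture}

Two further problems are to make the running time of Theorem~\ref{thm:upper} linear in $n$, and to find the best constant in Theorem~\ref{thm:chars}.

\section*{Technical Appendix}

\subsection*{Proof of Lemma \ref{lem:aho}}
\begin{proof}
Restricting a supertree of $P$ to $Y$ gives a supertree of $P|Y$, and likewise for $L\setminus Y$. Conversely, join supertrees of $P|Y$ and $P|(L\setminus Y)$ under a new root. Every unrooted tree has all its labels in one of the two parts, so it is displayed. For a rooted tree $T$, the cluster $L(T)$ is the trace of $L$. Any other cluster of $T$ lies in a piece, and hence in one part. It is a cluster of the restriction of $T$ to that part, so it is the trace of a cluster of the corresponding supertree. The joined tree has top set $Y$. \qed
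\end{proof}

\subsection*{Proof of Lemma \ref{lem:top}}
\begin{proof}
The set $Y$ cuts no cluster of $S$ other than $L$. A piece of a rooted tree is a singleton or the trace of such a cluster, which proves the first claim.

For the same reason, every edge of the unrooted tree $T$ has a side that $Y$ does not cut. Direct each edge away from such a side, directing pendant edges away from their leaves. Some vertex $u$ has no outgoing edge. It is internal, and $Y$ cuts none of its branches.

Now let $u$ be any such vertex, and let $Z\ne L(T)$ be a cluster of $T^u$. Then $Z$ lies in a branch at $u$, so by symmetry we may assume $Z\subseteq Y$. Either $Z$ or $L(T)\setminus Z$ is the trace of a cluster $C\neq L$ of $S$. In the first case we are done. In the second, $C$ contains a label outside $Y$, because $Y$ cuts $L(T)$. Hence $C$ is disjoint from $Y$, and $Z$ is the trace of the cluster $Y$. \qed
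\end{proof}

\end{document}
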